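\documentclass[a4paper,UKenglish,cleveref,numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Exact $\omega$-Regular Supermartingale Certificates for Markov Chains and Decision Processes}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Exact $\omega$-Regular Supermartingale Certificates}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Logic and verification}
\keywords{supermartingales, reactivity, Markov decision processes, completeness}

\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Qrob}{\mathsf{Q}}
\newcommand{\Expect}{\mathsf{E}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\stock}{\mathit{stock}}
\newcommand{\spend}{\mathit{spend}}
\newcommand{\done}{\mathit{done}}
\DeclareMathOperator{\Fin}{\mathsf{Fin}}
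\DeclareMathOperator{\Inf}{\mathsf{Inf}}
\DeclareMathOperator{\val}{val}

\begin{document}
\maketitle

\begin{abstract}
We give proof rules that certify the exact worst-case probability of a reactivity property, and hence of any $\omega$-regular property, on Markov decision processes with an arbitrary measurable state space and countably many adversarial actions. Earlier completeness results for reactivity concern Markov chains, and lose an $\varepsilon$ in the quantitative case. Our main theorem decomposes reactivity, with no loss, into one weighted invariant and one almost-sure termination obligation per Streett pair. We derive two proof rules. The first uses one real-valued supermartingale per pair. It is exactly complete for all reactivity properties on Markov chains, and for recurrence properties on decision processes with finitely many actions. The second adds an ordinal counter and is exactly complete for all reactivity properties and all decision processes of our class. Finally, we prove a dichotomy: on countable decision processes with two actions, an $\omega$-regular property has a sound and complete real-valued proof rule with Borel conditions if and only if a deterministic B\"uchi automaton recognises it.
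\end{abstract}

\section{Introduction}

A supermartingale certificate turns a question about the infinite behaviour of a probabilistic system into inequalities about a single step. Certificates thereby reach systems that finite-state model checking does not, such as probabilistic programs with unbounded variables and stochastic dynamical systems. Many of these systems are also nondeterministic, because a scheduler or an environment makes choices for which no distribution is known. They are modelled as Markov decision processes (MDPs), and a guarantee must hold however the choices are made.

The specifications we study are the reactivity properties. These consist of finitely many requirements of the form ``if $A$ is visited infinitely often, then so is $B$''. After a product with a deterministic automaton, they express all $\omega$-regular properties, including those of linear temporal logic~\cite{MP90,Safra88}. A proof rule for reactivity certifies a lower bound on the probability of acceptance. We call the rule \emph{exactly complete} if some certificate always attains the true worst-case probability.

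Abate, Giacobbe, Ichtchenko and Roy~\cite{AGIR26} decomposed reactivity on Markov chains into safety with respect to an invariant region and almost-sure termination into absorbing regions. On countable chains, they obtained certificates that are complete for almost-sure acceptance and $\varepsilon$-complete for quantitative acceptance. Complete certificates have since been given on uncountable state spaces, for almost-sure reachability by Labbadi et al.~\cite{LMSS26} and, through invariant and absorbing regions, for Streett conditions by Kordabad et al.~\cite{KMMS26}. Two limitations of this approach remain. An invariant region cannot in general attain the probability of acceptance (\cref{ex:no-region}). Moreover, the system must be free of nondeterminism: whether the decomposition extends to MDPs in any form is posed as an open question in~\cite[Section~5]{AGIR26}.

We remove both limitations. In place of the invariant region we use a \emph{weighted invariant}, a function $h\colon S\to[0,1]$ that does not decrease in expectation under any action. Reweighting the transitions by $h$, in the manner of Doob~\cite{Doob84}, gives a tilted system. If the tilted system satisfies the property almost surely, then the initial expectation of $h$ bounds the original probability from below, and a suitable $h$ makes this bound an equality. In place of absorbing regions we use \emph{deadlines}: at each visit to $A$, the adversary must announce how soon it will return.

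We make three contributions. First, we prove that this decomposition is sound and exactly complete for MDPs with arbitrary measurable state spaces and countably many actions (\cref{thm:decomp,thm:exact}). This answers the question above, and strengthens the $\varepsilon$-completeness theorem of~\cite{AGIR26} already for Markov chains. Second, we give exactly complete supermartingale certificates. Real-valued functions of the state suffice for Markov chains, and for recurrence under finitely many actions (\cref{thm:r1-complete}). One additional ordinal argument suffices in general (\cref{thm:r2-complete}). Third, we show that this division is forced: under binary nondeterminism, the recurrence properties are the only $\omega$-regular properties that have a sound and complete real-valued rule with Borel conditions (\cref{thm:dichotomy}).

\section{Markov Decision Processes and Probabilistic Reactivity}

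Throughout, $(S,\Sigma)$ is an arbitrary measurable space, and all regions of $S$ and functions on $S$ are measurable. For a kernel $P$, a measure $\xi$ and a function $f\geq0$, we write $Pf(s)=\int f(t)\,P(s,\mathrm dt)$ and $\xi f=\int f\,\mathrm d\xi$. We write $\delta_s$ for the Dirac measure at $s$, and $\xi\ll\nu$ for absolute continuity.

\begin{definition}[Markov Decision Process]
An MDP consists of an initial probability measure $\mu$ on $S$, a finite or countably infinite set $\Act\neq\emptyset$, and a probability kernel $P_a$ on $S$ for every $a\in\Act$. It is a Markov chain if $|\Act|=1$. An \emph{execution} is a process $(\Phi_n,a_n)_{n\in\Nat}$ in $S\times\Act$, with any initial law, that is adapted to a filtration $(\F_n)$ and satisfies
\[
 \Prob(\Phi_{n+1}\in C\mid\F_n)=P_{a_n}(\Phi_n,C)\quad\text{a.s., for all } n\in\Nat,\ C\in\Sigma .
\]
\end{definition}

A \emph{policy} $\pi$ measurably assigns a distribution on $\Act$ to each history $(s_0,a_0,\dots,s_n)$. By the Ionescu-Tulcea theorem, a policy and an initial law $\xi$ determine an execution on $(S\times\Act)^\omega$ with its canonical filtration. We denote its law by $\Prob^\pi_\xi$. For every event $E$, the map $s\mapsto\Prob^\pi_{\delta_s}(E)$ is measurable and its $\xi$-integral is $\Prob^\pi_\xi(E)$. The following standard facts take the place of the Markov property.

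\begin{lemma}\label{lem:exec}
Every execution has law $\Prob^\pi_\xi$ for some policy $\pi$, where $\xi$ is the law of $\Phi_0$. If $E\in\F_n$ has positive probability, then $(\Phi_{n+j},a_{n+j})_{j\in\Nat}$ is an execution under $\Prob(\,\cdot\mid E)$.
\end{lemma}
\begin{proof}
Let $\pi$ choose $a$ with probability $\Prob(a_n=a\mid\Phi_0,a_0,\dots,\Phi_n)$. As $\Act$ is countable, these conditional probabilities have versions that are measurable functions of the history and sum to one everywhere. The finite-dimensional laws then agree by induction. For the second claim, use the filtration $(\F_{n+j})_j$. Conditioning on $E\in\F_n$ does not change conditional probabilities given $\F_{n+j}$.
\end{proof}

Let $\Inf(A)$ be the event that $\Phi_n\in A$ for infinitely many $n$, let $\Fin(A)$ be its complement, and let $\tau_A=\inf\{n\geq0:\Phi_n\in A\}$.

\begin{definition}[Reactivity and Value]
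Streett pairs $(A_1,B_1),\dots,(A_k,B_k)\in\Sigma^2$ define a reactivity property $L$, and its value from an initial law $\xi$, by
\[
 L=\bigcap_{i=1}^k\big(\Fin(A_i)\cup\Inf(B_i)\big),\qquad \val_\xi(L)=\inf_\pi\Prob^\pi_\xi(L).
\]
We call $L$ a \emph{recurrence} property if $A_i\cup B_i=S$ for all $i$, in which case $L=\bigcap_i\Inf(B_i)$.
\end{definition}

We keep this notation for the rest of the paper. The event $L$ is shift-invariant: deleting a finite prefix of a trajectory does not affect membership.

\begin{remark}[$\omega$-Regular Properties]\label{rem:omega}
Let the states be labelled by a finite alphabet, and let $\varphi$ be an $\omega$-regular language over it. The product with a deterministic Streett automaton for $\varphi$~\cite{Safra88} is an MDP with the same actions, on which $\varphi$ becomes a reactivity property. The value is unchanged, because the automaton state is a function of the history. A deterministic B\"uchi automaton yields a recurrence property in this way.
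\end{remark}

\begin{example}[The Insurer]\label{ex:insurer}
An insurer starts with capital $0$. In each period it receives a premium and pays a claim, which are independent and exponentially distributed with rates $1$ and $2$. Once its capital is negative, it is ruined and the capital stays fixed. Ruin is the property $L$ given by the pair $([0,\infty),\emptyset)$ on $S=\Real$. The increments have mean $\frac12$ and density $f$, and we consider the function $\psi$, where
\[
 f(x)=\begin{cases}\frac23e^{-x}&x\geq0,\\ \frac23e^{2x}&x<0,\end{cases}
 \qquad
 \psi(s)=\begin{cases}\frac12e^{-s}&s\geq0,\\ 1&s<0.\end{cases}
\]
Since $e^{-x}f(x)=f(-x)$, for $s\geq0$ we have $P\psi(s)=\frac12e^{-s}(1-\frac23e^{-s})+\frac13e^{-2s}=\psi(s)$. Without ruin the capital almost surely tends to infinity, so the bounded martingale $\psi(\Phi_n)$ converges to $\one_L$. Hence $\psi(s)$ is the probability of ruin from $s$, and $\Prob_\mu(L)=\frac12$.
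\end{example}

\begin{example}[The Saboteur]\label{ex:saboteur}
A saboteur stockpiles faults and then releases them. The states are $\done$, and $\stock_n$ and $\spend_n$ for $n\in\Nat$. The initial state is $\stock_0$. At $\stock_n$, two actions lead to $\stock_{n+1}$ and to $\spend_n$, respectively. The state $\spend_{n+1}$ leads to $\spend_n$. At $\spend_0$, a fair coin leads either to $\stock_0$ or to the sink $\done$. Let $A=\{\spend_n:n\geq1\}$. Under every policy there are almost surely finitely many spending phases, so $\Fin(A)$ has value $1$.
\end{example}

A single measure controls the null sets of all policies. Fix weights $w_a>0$ with sum one, and define the \emph{reference measure} of the MDP by
\[
 \nu=\sum_{n\in\Nat}2^{-n-1}\mu\bar P^n,\qquad\text{where }\bar P=\sum_{a\in\Act}w_aP_a .
\]
Note that $\mu\ll\nu$. A region $G$ is \emph{closed} if $P_a(s,G)=1$ for all $s\in G$ and $a\in\Act$.

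\begin{lemma}\label{lem:nu}
The reference measure has the following properties.
\begin{enumerate}[(i)]
\item In every execution with initial law $\xi\ll\nu$, the law of each $\Phi_n$ is absolutely continuous with respect to $\nu$.
\item Every region of $\nu$-measure one contains a closed region of $\nu$-measure one.
\item If $\val_\mu(L)=1$, then $\val_\nu(L)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\nu\bar P\leq2\nu$. Thus, if $\nu(C)=0$, then $\nu$-almost every $s$ satisfies $P_a(s,C)=0$ for all $a$. This gives (i) by induction. For (ii), let $G_0$ be the given region and put $G_{n+1}=\{s\in G_n:\bar P(s,G_n)=1\}$. Each $G_n$ has measure one, and $\bigcap_nG_n$ is closed. For (iii), consider the policy that draws its first $n$ actions independently from $(w_a)$ and then starts a given policy $\pi$ afresh. By shift invariance, $\Prob^\pi_{\mu\bar P^n}(L)=1$. Averaging over $n$ gives $\Prob^\pi_\nu(L)=1$.
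\end{proof}

\section{Weighted-Invariant Decomposition for Quantitative Reactivity}\label{sec:decomp}

The decomposition of~\cite[Section~3]{AGIR26} uses an invariant region $I$ and absorbing regions $J_i\subseteq I\smallsetminus A_i$. From $J_i$, the probability of reaching $A_i$ must be bounded away from one. From $I$, the chain must almost surely return to $B_i\cup J_i\cup I^{\sf c}$. These conditions imply that almost every trajectory in $I^\omega$ lies in $L$, and so they certify the bound $\Prob_\mu(I^\omega)$. Our two examples show why both ingredients need replacing.

\begin{example}[Invariant Regions are not Exact]\label{ex:no-region}
Suppose that the Insurer had a region $I$ with $I^\omega\subseteq L$ almost surely and $\Prob_\mu(I^\omega)=\frac12$. Then $L\smallsetminus I^\omega$ would be null, and for every $n$,
\[
 0=\Prob_\mu(L\cap\{\Phi_n\notin I\})=\Expect_\mu\big[\one\{\Phi_n\notin I\}\,\psi(\Phi_n)\big].
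\]
As $\psi>0$, this gives $\Prob_\mu(I^\omega)=1$, a contradiction. The argument applies to every chain on which $L$ has positive probability from all states and $\Prob_\mu(L)<1$.
\end{example}

\begin{example}[Absorbing Regions Fail under Nondeterminism]
Suppose that the conditions above are required of every policy of the Saboteur, for the pair $(A,\emptyset)$. To certify any positive bound, $I$ must contain every $\stock_n$. None of these states lies in $J$, since from each of them some policy surely reaches $A$. The policy that stockpiles forever therefore never reaches $J\cup I^{\sf c}$.
\end{example}

We address the first example by allowing partial membership in the invariant.

\begin{definition}[Weighted Invariant]
A weighted invariant is a function $h\colon S\to[0,1]$ with $P_ah\geq h$ for all $a\in\Act$. Its \emph{tilted MDP} has state space $I=\{s:h(s)>0\}$, actions $\Act$, Streett pairs $(A_i\cap I,B_i\cap I)$, and kernels and initial measure
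\[
 Q_a(s,\mathrm dt)=\frac{h(t)\,P_a(s,\mathrm dt)}{P_ah(s)},\qquad
 \mu^h(\mathrm ds)=\frac{h(s)\,\mu(\mathrm ds)}{\mu h}.
\]
The measure $\mu^h$ is only used when $\mu h>0$. We write $\Qrob^\pi_\xi$ for the laws of the tilted MDP.
\end{definition}

Every policy restricts to $I$, and every policy of the tilted MDP is such a restriction. In every execution of the original MDP, $h(\Phi_n)$ is a bounded submartingale. We denote its almost-sure limit by $h_\infty$.

\begin{lemma}\label{lem:tilt}
Let $h$ be a weighted invariant with $\mu h>0$.
\begin{enumerate}[(i)]
\item For every policy $\pi$ and event $E$, we have $\mu h\cdot\Qrob^\pi_{\mu^h}(E)\leq\Expect^\pi_\mu[h_\infty\one_E]$.
\item Let $I'\subseteq I$ be closed in the tilted MDP, with $\mu^h(I')=1$. Then $h'=h\one_{I'}$ is a weighted invariant with $\mu h'=\mu h$ and $P_ah'=P_ah$ on $I'$. Its tilted MDP is the restriction of that of $h$ to $I'$.
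\end{enumerate}
\end{lemma}
\begin{proof}
(i) The two laws choose actions in the same way. On $\F_n$, the measure $\mu h\cdot\Qrob^\pi_{\mu^h}$ therefore has a density with respect to $\Prob^\pi_\mu$. This density vanishes unless $\Phi_0,\dots,\Phi_n\in I$, and in that case it equals
\[
 h(\Phi_0)\prod_{j<n}\frac{h(\Phi_{j+1})}{P_{a_j}h(\Phi_j)}
 =h(\Phi_n)\prod_{j<n}\frac{h(\Phi_j)}{P_{a_j}h(\Phi_j)}\leq h(\Phi_n).
\]
Since $h(\Phi_n)\leq\Expect^\pi_\mu[h_\infty\mid\F_n]$, the claim holds on the algebra $\bigcup_n\F_n$. The events for which it holds form a monotone class, so it holds for all events.

(ii) For $s\in I'$, we have $P_ah'(s)=Q_a(s,I')\,P_ah(s)=P_ah(s)$. Likewise, $\mu h'=\mu^h(I')\,\mu h=\mu h$. The remaining claims follow, as $h'$ vanishes outside $I'$.
\end{proof}

We address the second example by making the adversary commit to a time for its next visit to $A$. An adversary that waits forever then misses a deadline.

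\begin{definition}[Deadline Process]
The deadline process of an MDP and a pair $(A,B)$ is an MDP with states $S\times\Nat$ and actions $\Act\times\Nat$. From $(s,m)$ under $(a,m')$, the first component moves according to $P_a(s,\cdot)$. The counter becomes $m'$ if $s\in A$, and $\max\{m-1,0\}$ otherwise. The process \emph{terminates} when it hits $(B\times\Nat)\cup(S\times\{0\})$.
\end{definition}

Let $N=|\{n<\tau_B:\Phi_n\in A\}|$ count the visits to $A$ before $B$ is hit. For Markov chains, the equivalence of (a) and (b) below appears in~\cite{KU26}.

\begin{lemma}\label{lem:deadline}
For every MDP and pair $(A,B)$, the following are equivalent, where each is required from every state and under every policy:
(a) $\Fin(A)\cup\Inf(B)$ holds almost surely;
(b) $N<\infty$ almost surely;
(c) the deadline process terminates almost surely.
\end{lemma}
\begin{proof}
By \cref{lem:exec}, each statement is equivalent to the same statement for all executions. Since $\{N=\infty\}=\Inf(A)\cap\{\tau_B=\infty\}$, (a) implies (b). Every trajectory in $\Inf(A)\cap\Fin(B)$ has a suffix with $N=\infty$, and shifted executions are executions, so (b) implies (a).

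Dropping the counters from an execution of the deadline process leaves an execution of the MDP. A non-terminating trajectory avoids $B$, and it visits $A$ infinitely often because its counter never runs out. Thus (b) implies (c).

Finally, suppose that $p=\Prob^\pi_{\delta_s}(N=\infty)>0$. Let $t_1<t_2<\cdots$ be the times of the visits to $A$, and let $t_0=-1$. For each $j\geq0$, choose $m_j\in\Nat$ such that
\[
 \Prob^\pi_{\delta_s}(N=\infty\text{ and }t_{j+1}-t_j>m_j)\leq2^{-j-2}p .
\]
Start the deadline process at $(s,m_0)$, follow $\pi$, and load $m_j$ at the $j$th visit to $A$. With probability at least $p/2$, we have $N=\infty$ and $t_{j+1}-t_j\leq m_j$ for all $j$. On this event the counter is $m_j$ at time $t_j+1$ and is still positive at time $t_{j+1}$, so the process does not terminate. Thus (c) implies (b).
\end{proof}

\begin{theorem}[Weighted-Invariant Decomposition]\label{thm:decomp}
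Let $h$ be a weighted invariant. Suppose that, for every $i=1,\dots,k$, the deadline process of the tilted MDP and its $i$th pair terminates almost surely from every state under every policy. Then $\val_\mu(L)\geq\mu h$.
\end{theorem}
\begin{proof}
We may assume that $\mu h>0$. Let $\pi$ be any policy. \Cref{lem:deadline} gives $\Qrob^\pi_{\mu^h}(L)=1$, and then \cref{lem:tilt}(i) gives $\mu h\leq\Expect^\pi_\mu[h_\infty\one_L]\leq\Prob^\pi_\mu(L)$.
\end{proof}

We prove completeness in two steps. \Cref{lem:optimal} finds a weighted invariant that attains the value, and whose tilted MDP satisfies $L$ almost surely from its initial measure. \Cref{lem:iteration} lets us pass from the initial measure to every state of a closed region, and also supplies the certificates of \cref{sec:cert}. The pointwise value $s\mapsto\val_{\delta_s}(L)$ is an uncountable infimum, so we cannot assume it to be measurable. We use an essential infimum instead.

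\begin{lemma}\label{lem:optimal}
Suppose that $\val_\mu(L)>0$. Then there is a weighted invariant $h$ such that $\mu h=\val_\mu(L)$ and $\Qrob^\pi_{\mu^h}(L)=1$ for every policy $\pi$. For a Markov chain, we may also require that $Ph=h$ on $I$.
\end{lemma}
\begin{proof}
Write $f_\pi(s)=\Prob^\pi_{\delta_s}(L)$ and $v=\val_\nu(L)$. Choose policies $\pi_j$ with $\nu f_{\pi_j}\to v$, and put $g=\inf_jf_{\pi_j}$, so that $\nu g\leq v$. For $\varepsilon>0$, let $\pi^\varepsilon$ follow $\pi_j$ for the least $j$ with $f_{\pi_j}(\Phi_0)\leq g(\Phi_0)+\varepsilon$. Then $f_{\pi^\varepsilon}\leq g+\varepsilon$ everywhere.

Given any $\pi$, consider the policy that inspects $\Phi_0$ and follows whichever of $\pi$ and $\pi^\varepsilon$ gives $L$ the smaller probability. It shows that $v\leq\nu(\min\{f_\pi,g\})+\varepsilon$. Letting $\varepsilon\to0$ gives $\nu g\leq\nu(\min\{f_\pi,g\})$, so $g\leq f_\pi$ holds $\nu$-almost everywhere. Together with the policies $\pi^\varepsilon$, this proves that
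\begin{equation}\label{eq:val}
 \val_\xi(L)=\xi g\qquad\text{for every initial law }\xi\ll\nu .
\end{equation}
If $\pi$ plays $a$ and then starts $\pi^\varepsilon$ afresh, shift invariance gives $f_\pi\leq P_ag+\varepsilon$. Hence $g\leq P_ag$ holds $\nu$-almost everywhere. By \cref{lem:nu}(ii), it holds for all $a$ on some closed region $G$ with $\nu(G)=1$. Therefore $h=g\one_G$ is a weighted invariant, and \eqref{eq:val} holds with $h$ in place of $g$. In particular, $\mu h=\val_\mu(L)$. A Markov chain has only one policy, so in that case $Pg=g$, and $Ph=h$ on $G\supseteq I$.

Now fix $\pi$, and let $E\in\F_n$ have positive probability under $\Prob^\pi_\mu$. Conditioned on $E$ and shifted by $n$, the process is an execution with some initial law $\xi\ll\nu$, by \cref{lem:exec} and \cref{lem:nu}(i). Shift invariance and \eqref{eq:val} yield
\[
 \Prob^\pi_\mu(L\mid E)\geq\xi h=\Expect^\pi_\mu[h(\Phi_n)\mid E].
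\]
As $E$ was arbitrary, $\Prob^\pi_\mu(L\mid\F_n)\geq h(\Phi_n)$ almost surely. By L\'evy's zero--one law, $h_\infty\leq\one_L$ almost surely. \Cref{lem:tilt}(i) now gives $\Qrob^\pi_{\mu^h}(L^{\sf c})=0$.
\end{proof}

For the second step, fix an MDP and a pair $(A,B)$. For $f\colon S\to[0,1]$, put $R_0f=0$ and
\begin{equation}\label{eq:R}
 R_{m+1}f(s)=\begin{cases}
 0&s\in B,\\
 \sup_aP_af(s)&s\in A\smallsetminus B,\\
 \sup_aP_a(R_mf)(s)&s\notin A\cup B.
 \end{cases}
\end{equation}
This sequence increases to a function $Rf$. Intuitively, $Rf$ is the most that the adversary can collect if it is paid $f$ one step after its first visit to $A$, provided that it has avoided $B$. The operator $R$ is monotone. By monotone convergence, \eqref{eq:R} also holds with $Rf$ in place of both $R_{m+1}f$ and $R_mf$. We iterate $R$ through the countable ordinals:
\[
 u_0=1,\qquad u_{\alpha+1}=Ru_\alpha,\qquad u_\lambda=\inf_{\alpha<\lambda}u_\alpha\quad\text{for limit ordinals }\lambda .
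\]
All suprema and infima here are countable, so each $u_\alpha$ is measurable.

\begin{lemma}\label{lem:iteration}
The functions $u_\alpha$ are non-increasing in $\alpha$ and have the following properties.
\begin{enumerate}[(i)]
\item For every $a$, we have $P_au_\alpha\leq u_\alpha$ outside $B$, and $P_au_\alpha\leq u_{\alpha+1}$ on $A\smallsetminus B$.
\item Every execution with initial law $\xi$ satisfies $\Prob(N=\infty)\leq\xi u_\alpha$.
\item If $\val_\mu(\Fin(A)\cup\Inf(B))=1$, then $u_\gamma=0$ holds $\nu$-almost everywhere for some countable ordinal $\gamma$.
\item In (iii), we may take $\gamma=\omega$ if $|\Act|=1$, or if $\Act$ is finite and $A\cup B=S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Monotonicity of $R$ and transfinite induction give $Ru_\alpha\leq u_\alpha$, so the sequence is non-increasing.

(i) The second inequality follows from \eqref{eq:R}, and it implies the first on $A\smallsetminus B$. Outside $A\cup B$, the first is trivial for $\alpha=0$, follows from \eqref{eq:R} at successors, and is preserved by infima at limits.

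(ii) We use induction on $\alpha$, for all executions at once. The case $\alpha=0$ is trivial, and limits follow by dominated convergence along a cofinal sequence. For the successor step, let $\rho=\tau_{A\cup B}$ and $E_n=\{\rho=n,\ \Phi_n\notin B\}$. If $N=\infty$, then some $E_n$ occurs, and the suffix from time $n+1$ also has $N=\infty$. The induction hypothesis, \cref{lem:exec} and (i) give
\[
 \Prob(E_n\cap\{N=\infty\})\leq\Expect[\one_{E_n}u_\alpha(\Phi_{n+1})]\leq\Expect[\one_{E_n}u_{\alpha+1}(\Phi_n)].
\]
By (i), $u_{\alpha+1}(\Phi_{n\wedge\rho})$ is a non-negative supermartingale. Hence the right-hand sides sum to at most $\xi u_{\alpha+1}$.

(iii) A non-increasing transfinite sequence of reals has only countably many strict decreases. Thus $\nu u_\gamma=\nu u_{\gamma+1}$ for some countable $\gamma$. We show that \emph{every} such $\gamma$ has the required property. Write $u=u_\gamma$, so that $Ru=u$ holds $\nu$-almost everywhere, and suppose that $\nu u>0$.

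For $\eta>0$, we define an \emph{$\eta$-round} from a state $s$. Its initial budget is the least $m\geq1$ with $R_mu(s)\geq Ru(s)-\eta$. At a state $t$ with remaining budget $j$, the round fails if $j=0$ or $t\in B$. Otherwise it plays the first action, in a fixed enumeration, that comes within $\eta/m$ of the supremum defining $R_ju(t)$. If $t\in A$, the round succeeds and ends at the next state. If $t\notin A$, it continues with budget $j-1$. All these choices are measurable. Let the payoff be $u$ of the final state on success, and $0$ on failure. By induction on $j$, the expected payoff from $t$ with budget $j$ is at least $R_ju(t)-j\eta/m$. The whole round therefore has expected payoff at least $Ru(s)-2\eta$.

Start from $\nu$ and play rounds $l=0,1,\dots$ in succession, with $\eta_l=2^{-l-3}\,\nu u$. After a failure, play a fixed action forever. Let $X_l$ be $u$ of the state at which round $l$ starts, or $0$ if an earlier round failed. By \cref{lem:nu}(i), almost surely $Ru=u$ at every state visited. Hence $\Expect[X_{l+1}]\geq\Expect[X_l]-2\eta_l$, and so $\Expect[X_l]\geq\frac12\nu u$ for all $l$. Since $u\leq1$, all rounds succeed with probability at least $\frac12\nu u$. On that event, $A$ is visited infinitely often and $B$ is never visited. This contradicts \cref{lem:nu}(iii).

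(iv) In the two cases we have, respectively,
\[
 Rf(s)=\Expect_{\delta_s}\big[\one\{\rho<\infty,\ \Phi_\rho\notin B\}\,f(\Phi_{\rho+1})\big]
 \qquad\text{and}\qquad
 Rf=\one_{B^{\sf c}}\max_aP_af .
\]
By dominated convergence, both operators commute with limits of decreasing sequences. Thus $u_{\omega+1}=u_\omega$, and the proof of (iii) applies to $\gamma=\omega$.
\end{proof}

\begin{theorem}[Exact Completeness of Weighted-Invariant Decomposition]\label{thm:exact}
For every MDP and every reactivity property $L$, there is a weighted invariant $h$ that satisfies the premise of \cref{thm:decomp} and has $\mu h=\val_\mu(L)$.
\end{theorem}
\begin{proof}
If the value is $0$, take $h=0$, for which the premise is vacuous. Otherwise take $h$ from \cref{lem:optimal}, and let $\nu'$ be the reference measure of its tilted MDP. Let $u^i_\alpha$ be the functions of \cref{lem:iteration} for the tilted MDP and its $i$th pair. By part (iii) of that lemma and monotonicity in $\alpha$, there is one countable $\gamma$ such that all $u^i_\gamma$ vanish $\nu'$-almost everywhere. By \cref{lem:nu}(ii), they vanish on a region $I'$ that is closed in the tilted MDP and has $\nu'(I')=1$, hence $\mu^h(I')=1$.

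Replace $h$ by $h\one_{I'}$, using \cref{lem:tilt}(ii). By \cref{lem:iteration}(ii), the new tilted MDP satisfies condition (b) of \cref{lem:deadline} for every pair. It therefore satisfies condition (c).
\end{proof}

\begin{remark}[Absorbing Regions with $\varepsilon=0$]
By~\cite[Lemma~3.9]{AGIR26}, a Markov chain that satisfies $L$ almost surely from every state has absorbing regions, with the whole state space as the invariant region. For Markov chains, this applies to the tilted chain of \cref{thm:exact}. The absorbing-region decomposition thus becomes exact when it is applied after tilting.
\end{remark}

\section{Exact Supermartingale Certificates for Quantitative Reactivity}\label{sec:cert}

We now discharge the termination obligations of \cref{thm:decomp} by one-step inequalities. Each of our two rules asks for a function $h\colon S\to[0,1]$ such that
\begin{equation}\label{eq:h}
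 \forall s\in S\ \forall a\in\Act.\quad P_ah(s)\geq h(s),
\end{equation}
and certifies the bound $\mu h$. As before, $I=\{s:h(s)>0\}$. We state the rules with the original kernels. In the proofs we divide by $P_ah$ and use the identity $Q_aW=P_a(hW)/P_ah$ on $I$. Almost-sure acceptance is the case $\mu h=1$.

\paragraph*{Proof Rule \#1}
Besides $h$, the first rule asks, for each $i=1,\dots,k$, for
\begin{itemize}
\item a \textbf{supermartingale certificate} $W_i\colon S\to\Real_{\geq0}$, and
\item a non-increasing \textbf{decrease function} $d_i\colon\Real_{\geq0}\to\Real_{>0}$,
\end{itemize}
such that
\begin{equation}\label{eq:r1}
 \forall s\in I\smallsetminus B_i\ \forall a\in\Act.\quad
 P_a(hW_i)(s)\leq\Big(W_i(s)-\one_{A_i}(s)\,d_i(W_i(s))\Big)\,P_ah(s).
\end{equation}
For a Markov chain with $h=1$ and $d_i=1$, this is a generalised Streett supermartingale~\cite{KU26}. A decrease that depends on the current value was used for termination in~\cite{MMKK18,KO21}.

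\begin{theorem}[Proof Rule \#1 is Sound]\label{thm:r1-sound}
On every MDP, conditions \eqref{eq:h} and \eqref{eq:r1} imply $\val_\mu(L)\geq\mu h$.
\end{theorem}
\begin{proof}
Fix a pair and drop its index. Run the tilted MDP from any state under any policy. By \eqref{eq:r1},
\[
 X_n=W(\Phi_{n\wedge\tau_B})+\sum_{j<n\wedge\tau_B}\one_A(\Phi_j)\,d(W(\Phi_j))
\]
is a non-negative supermartingale, so $r=\sup_nX_n$ is almost surely finite. Before $\tau_B$ we have $W(\Phi_j)\leq r$, so each visit to $A$ adds at least $d(r)$ to the sum. Hence $N\leq r/d(r)<\infty$. The claim follows from \cref{lem:deadline,thm:decomp}.
\end{proof}

\begin{theorem}[Proof Rule \#1 is Exactly Complete for Markov Chains and for Recurrence]\label{thm:r1-complete}
Suppose that the MDP is a Markov chain, or that $\Act$ is finite and $L$ is a recurrence property. Then \eqref{eq:h} and \eqref{eq:r1} have a solution with $\mu h=\val_\mu(L)$.
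\end{theorem}
\begin{proof}
If the value is $0$, take $h=0$. Otherwise take $h$ from \cref{lem:optimal} and work in its tilted MDP, with reference measure $\nu'$. Fix a pair. By \cref{lem:iteration}(iv), $\nu'u_n\to0$. Choose $n_1<n_2<\cdots$ with $\nu'u_{n_j}\leq2^{-j}$, and define
\[
 W=\sum_{n\geq0}2^{-n}u_n+\sum_{j\geq1}u_{n_j},\qquad
 d(r)=2^{-n_{j(r)}-1},\quad\text{where }j(r)=\lfloor2r\rfloor+1 .
\]
The function $d$ is positive and non-increasing, and $\nu'W\leq3$. By \cref{lem:nu}(ii), the functions $W$ of all pairs are finite on a closed region $I'$ with $\nu'(I')=1$. Replace $h$ by $h\one_{I'}$, using \cref{lem:tilt}(ii), and set $W=0$ outside $I'$.

Let $s\in I'\smallsetminus B$. \Cref{lem:iteration}(i) gives $Q_aW(s)\leq W(s)$ and, if $s\in A$,
\begin{equation}\label{eq:slack}
 W(s)-Q_aW(s)\geq\sum_{n\geq0}2^{-n}\big(u_n(s)-u_{n+1}(s)\big).
\end{equation}
Put $j=j(W(s))$, so that $j>2W(s)$. Since $j\,u_{n_j}(s)\leq\sum_{l=1}^ju_{n_l}(s)\leq W(s)$, we have $u_{n_j}(s)\leq\frac12$. All terms in \eqref{eq:slack} are non-negative, and those with $n<n_j$ sum to at least
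\[
 2^{-n_j}\big(u_0(s)-u_{n_j}(s)\big)\geq2^{-n_j-1}=d(W(s)).
\]
This proves \eqref{eq:r1}.
\end{proof}

For Markov chains, the rule can be written with supermartingales of the original chain.

\begin{corollary}[Exact Certificates for Markov Chains]
A Markov chain satisfies $\Prob_\mu(L)\geq p$ if and only if there are $h\colon S\to[0,1]$, functions $V_i\colon S\to\Real_{\geq0}$ and non-increasing functions $d_i\colon\Real_{\geq0}\to\Real_{>0}$ such that $\mu h\geq p$, $Ph\geq h$ and, for every $i$,
\[
 PV_i\leq V_i-\one_{A_i}\,h\,d_i(V_i/h)\qquad\text{on }I\smallsetminus B_i .
\]
\end{corollary}
\begin{proof}
Given such functions, put $W_i=V_i/h$ on $I$ and $W_i=0$ elsewhere. On $I\smallsetminus B_i$,
\[
 0\leq P(hW_i)\leq PV_i\leq\big(W_i-\one_{A_i}d_i(W_i)\big)\,h .
\]
The bracket is thus non-negative, and $h\leq Ph$ gives \eqref{eq:r1}. Conversely, the solution built in \cref{thm:r1-complete} has $Ph=h$ on $I$, by \cref{lem:optimal} and \cref{lem:tilt}(ii). Hence $V_i=hW_i$ has the required property.
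\end{proof}

\begin{example}[Proof Rule \#1 Applied to the Insurer]
Take $h=\psi$ and $d=\frac12$. Let $W(s)=s+1$ for $s\geq0$, and $W(s)=0$ otherwise. Condition \eqref{eq:r1} is trivial at $s<0$. At $s\geq0$,
\[
 P(hW)(s)=h(s)\int_{-s}^\infty(s+x+1)\,f(-x)\,\mathrm dx=h(s)\big(W(s)-\tfrac12\big),
\]
because the density $f(-x)$ has mean $-\frac12$ and the integral over $x<-s$ is zero. This certifies the bound $\frac12$, which no invariant region attains (\cref{ex:no-region}).
\end{example}

\begin{example}[Proof Rule \#1 Applied to the Lending Casino]
The running example of~\cite{AGIR26} is a nearest-neighbour walk on $\mathbb Z$. It moves up with probability $\frac12$ from $s\geq0$, and with probability $\frac{1-b}2$ from $s<0$, where $0<b<1$. The property is $\Fin(\Nat)$. Put $q=\frac{1-b}{1+b}$ and $h=1$. Let $W(s)=q^{-s}$ for $s<0$, and $W(s)=\sqrt{1+(1-q)s}$ for $s\geq0$. Then $PW=W$ at negative states. We have $PW<W$ at positive states by strict concavity, and at $0$ because $q+\sqrt{2-q}<2$. Each sublevel set of $W$ meets $\Nat$ in a finite set, so we may take $d(r)=\min\{W(s)-PW(s):s\in\Nat,\ W(s)\leq r+1\}$. Here one function replaces the absorbing region and the separate safety and termination certificates of~\cite{AGIR26}.
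\end{example}

\paragraph*{Proof Rule \#2}
The first rule cannot certify the value $1$ for the Saboteur. Indeed, $\mu h=1$ forces $h=1$, and then \eqref{eq:r1} gives $W(\stock_0)\geq W(\spend_n)\geq n\,d(W(\stock_0))$ for all $n$. We therefore let the proof carry an ordinal counter. The counter is meant never to increase, and to decrease at each visit to $A_i$. A step from $\alpha$ to $\beta$ that breaks this discipline is charged one unit:
\[
 c_i(s,\alpha,\beta)=\begin{cases}1&\text{if }\beta>\alpha,\text{ or if }\beta=\alpha\text{ and }s\in A_i,\\0&\text{otherwise.}\end{cases}
\]
Besides $h$, the second rule asks for
\begin{itemize}
\item a \textbf{countable ordinal} $\kappa\geq1$, and
\item \textbf{supermartingale certificates} $W_i^\alpha\colon S\to\Real_{\geq0}$, for $i=1,\dots,k$ and $\alpha<\kappa$,
\end{itemize}
such that, for every $i$,
\begin{multline}\label{eq:r2}
 \forall s\in I\smallsetminus B_i\ \ \forall\alpha<\kappa\ \ \forall a\in\Act\ \ \exists\beta<\kappa.\\
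 P_a(hW_i^\beta)(s)\leq\big(W_i^\alpha(s)-c_i(s,\alpha,\beta)\big)\,P_ah(s).
\end{multline}

\begin{theorem}[Proof Rule \#2 is Sound]\label{thm:r2-sound}
On every MDP, conditions \eqref{eq:h} and \eqref{eq:r2} imply $\val_\mu(L)\geq\mu h$.
\end{theorem}
\begin{proof}
Fix a pair, and run the tilted MDP from any state under any policy. Let $\alpha_0=0$. For $n<\tau_B$, let $\alpha_{n+1}$ be the least $\beta$ that satisfies \eqref{eq:r2} for $(\Phi_n,\alpha_n,a_n)$. As $\kappa$ and $\Act$ are countable, $\alpha_{n+1}$ is $\F_n$-measurable. Therefore
\[
 W^{\alpha_{n\wedge\tau_B}}(\Phi_{n\wedge\tau_B})+\sum_{j<n\wedge\tau_B}c(\Phi_j,\alpha_j,\alpha_{j+1})
\]
is a non-negative supermartingale, and almost surely only finitely many steps are charged. After the last charged step and before $\tau_B$, the counter never increases, and it strictly decreases at each visit to $A$. By well-foundedness, $N<\infty$. The claim follows from \cref{lem:deadline,thm:decomp}.
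\end{proof}

\begin{theorem}[Proof Rule \#2 is Exactly Complete]\label{thm:r2-complete}
For every MDP and every reactivity property $L$, conditions \eqref{eq:h} and \eqref{eq:r2} have a solution with $\mu h=\val_\mu(L)$ and $W_i^\alpha\leq3$.
\end{theorem}
\begin{proof}
If the value is $0$, take $h=0$. Otherwise take the final $h$, the ordinal $\gamma$ and the functions $u^i_\alpha$ from the proof of \cref{thm:exact}, so that $u^i_\gamma=0$ on $I$. Let $\kappa=\gamma+1$. Choose reals $b_\alpha>0$ for $\alpha<\kappa$ with sum at most one, and put $e_\alpha=\sum_{\beta\leq\alpha}b_\beta$. Dropping the index $i$, define
\[
 W^\alpha=2u_\alpha+e_\alpha\ \text{ on }I,\qquad W^\alpha=0\ \text{ elsewhere.}
\]
We check \eqref{eq:r2} at $s\in I\smallsetminus B$, using \cref{lem:iteration}(i). If $s\notin A$, take $\beta=\alpha$. This step is not charged, and $Q_aW^\alpha(s)\leq W^\alpha(s)$. If $s\in A$, there are three cases.
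\begin{itemize}
\item If $\alpha=0$, take $\beta=\gamma$. Then $Q_aW^\gamma(s)=e_\gamma\leq1\leq W^0(s)-1$.
\item If $\alpha$ is a successor, let $\beta$ be its predecessor. The step is not charged, and $Q_aW^\beta(s)\leq2u_\alpha(s)+e_\beta\leq W^\alpha(s)$.
\item If $\alpha$ is a limit, choose $\beta<\alpha$ with $2u_\beta(s)\leq2u_\alpha(s)+b_\alpha$. The step is not charged, and $Q_aW^\beta(s)\leq2u_\beta(s)+e_\beta\leq2u_\alpha(s)+b_\alpha+e_\beta\leq W^\alpha(s)$.\qedhere
\end{itemize}
\end{proof}

\begin{example}[Proof Rule \#2 Applied to the Saboteur]
Take $h=1$, $\kappa=\omega+1$ and
\[
 W^\alpha(\stock_n)=2+\one\{\alpha<\omega\},\qquad W^\alpha(\spend_n)=2+\one\{\alpha<n\},\qquad W^\alpha(\done)=0.
\]
Condition \eqref{eq:r2} holds with $\beta=\omega$ at $\stock_n$ and at $\spend_0$, with $\beta=n$ at $\spend_{n+1}$, and with $\beta=\alpha$ at $\done$. The coin toss at $\spend_0$ pays for resetting the counter.
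\end{example}

\paragraph*{The Limits of Real-Valued Certificates}
We finally ask whether a different real-valued rule could do without ordinals. Fix a finite alphabet $\Gamma$. Let $\mathcal M$ be the set of MDPs with state space $\Nat$, initial state $0$, two actions and a labelling $\Nat\to\Gamma$. It is a Borel subset of $[0,1]^{\Nat\times2\times\Nat}\times\Gamma^\Nat$.

\begin{definition}[Real-Valued Rule]
A real-valued rule is a Borel set $\mathcal R\subseteq\mathcal M\times\Real^\Nat$. It is sound and complete for $\varphi\subseteq\Gamma^\omega$ if, for all $M\in\mathcal M$, the value of $\varphi$ in $M$ is $1$ exactly when $(M,c)\in\mathcal R$ for some $c\in\Real^\Nat$.
\end{definition}

The sequence $c$ can encode countably many regions, constants and real-valued functions of the state. The conditions on them may use arithmetic, expectations, limits, and any nesting of quantifiers over states, actions and rationals. The definition does not allow a condition that requires an arbitrary relation to be well-founded.

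\begin{theorem}[Dichotomy for Real-Valued Rules]\label{thm:dichotomy}
An $\omega$-regular language $\varphi$ has a sound and complete real-valued rule if and only if a deterministic B\"uchi automaton recognises $\varphi$.
\end{theorem}
\begin{proof}
$(\Leftarrow)$ Apply Proof Rule \#1 to the product of \cref{rem:omega}, and require $\mu h=1$. This is sound and complete by \cref{thm:r1-sound,thm:r1-complete}. Replacing $d(r)$ by $d(\lceil r\rceil)$ preserves \eqref{eq:r1}, so a certificate can be encoded by a sequence of reals. Its validity is a countable conjunction of Borel conditions.

$(\Rightarrow)$ Take a deterministic Muller automaton for $\varphi$. A \emph{loop} is the set of states of a non-empty closed walk from a reachable state. Landweber's theorem~\cite{Landweber69} states that a deterministic B\"uchi automaton recognises $\varphi$ if and only if every loop that contains an accepting loop is accepting. Suppose this fails, and let $C\subset C'$ be an accepting and a rejecting loop. Choose $q\in C$ and non-empty words $x,y,z$ as follows. The word $x$ leads from the initial state to $q$. The words $y$ and $z$ lead from $q$ to $q$, visiting exactly $C$ and $C'$, respectively. For blocks $w_1,w_2,\ldots\in\{y,z\}$, the word $xw_1w_2\cdots$ is then in $\varphi$ if and only if finitely many blocks are $z$.

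For a tree $T\subseteq\Nat^*$, we build an MDP $M_T$ without random transitions. Its states record a position in $x$, $y$ or $z$, whose letter is the label, and a memory $(t,j)\in\Nat^*\times\Nat$. It first spells $x$, with $t$ empty and $j=0$. Within a word, both actions advance the position. At the end of a word, the first action starts $y$ with memory $(t,j+1)$. The second action starts $z$ with memory $(tj,0)$ if the extension $tj$ of $t$ lies in $T$, and otherwise behaves like the first. The state set is countably infinite and independent of $T$, so we identify it with $\Nat$, with the initial state numbered $0$. The map $T\mapsto M_T$ is continuous.

Some path of $M_T$ has infinitely many blocks $z$ if and only if $T$ has an infinite branch. Every path is followed surely by some policy. Hence $\varphi$ has value $1$ in $M_T$ if and only if $T$ is well-founded. If $\mathcal R$ were sound and complete, the well-founded trees would form the projection of the Borel set $\{(T,c):(M_T,c)\in\mathcal R\}$, and thus an analytic set. But the set of well-founded trees is complete coanalytic, and so it is not analytic~\cite[Section~27.A]{Kechris95}.
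\end{proof}

In particular, the persistence property ``eventually always $p$'' has no sound and complete real-valued rule. For any countable ordinal $\kappa_0$, Proof Rule \#2 restricted to $\kappa\leq\kappa_0$ is a real-valued rule. Consequently, no single countable ordinal suffices in \cref{thm:r2-complete}.

\section{Related Work}

Streett supermartingales were introduced in~\cite{AGR24}. Quantitative $\omega$-regular certificates based on stochastic invariants followed in~\cite{AGR25,HMSZ25}. The closest work to ours is the absorbing-region decomposition~\cite{AGIR26}, whose use of shift invariance and L\'evy's law we follow in \cref{lem:optimal}. Kura and Unno~\cite{KU26} characterised almost-sure Streett acceptance on Markov chains through the count $N$, and gave complete certificates whose values are distributions. On a Markov chain, our functions $u_n$ are the tail probabilities of $N$, and \cref{thm:r1-complete} compresses them into one real number. In view of~\cite{LMSS26,KMMS26}, we do not claim almost-sure completeness on uncountable Markov chains as new. For chains, our contributions are exactness and the reduction to a single supermartingale per pair.

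For termination, non-increasing progress functions are due to McIver et al.~\cite{MMKK18}, and the inequality $PW\leq W-d(W)$ is the antitone ranking condition of Kenyon-Roberts and Ong~\cite{KO21}. Majumdar and Sathiyanarayana~\cite{MS25} gave complete termination rules for countable state spaces with bounded nondeterminism, treating quantitative lower bounds by approximation with stochastic invariants. Their completeness proof, like that of Mertens et al.~\cite{MSZ78}, sums a rapidly decreasing subsequence of probabilities. We use the same device in \cref{thm:r1-complete}.

Tilting is a variant of Doob's $h$-transform~\cite{Doob84}. Kiefer et al.~\cite{KMSW17,KMST21} condition countable MDPs on the maximal value of an objective, in order to reduce questions about optimal policies to questions about almost-sure ones. Kordabad et al.~\cite{KMSS26} combine a Doob transform with a termination rule to certify long-run average costs on countable chains. We apply the transform to an arbitrary weighted invariant, for all adversarial policies at once.

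Without probability, the need for ordinals under countable nondeterminism is classical~\cite{AP86}, as are the translations between fairness and countable nondeterminism~\cite{AO83,Harel86}. Our deadline process and the trees in \cref{thm:dichotomy} adapt these ideas, and our ordinal counter resembles the ranking monitors of Kesten and Pnueli~\cite{KP00}. Ordinals also appear in the complete rule for positive almost-sure termination of~\cite{MS24}. Transfinite iteration of an optimal-reward operator, together with play in rounds, goes back to the theory of nonleavable gambling problems~\cite{DMPS89}. In \cref{lem:iteration}, the reference measure stops the iteration at a countable stage, with no topological assumption on the state space.

\section{Conclusion}

Weighted invariants and deadlines reduce quantitative reactivity to almost-sure termination with no loss of probability, on arbitrary measurable state spaces and against countably many adversarial actions. The resulting certificates attain the value exactly. They are real-valued functions of the state for Markov chains, and for recurrence under finitely many actions. An ordinal counter covers all remaining cases, and \cref{thm:dichotomy} shows that no real-valued rule can cover them all.

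Our completeness results assert that measurable certificates exist for a given initial measure. They do not provide a synthesis algorithm, and the products $hW_i$ make template constraints nonlinear. The reference measure also relies on the action set being countable. Uncountable action sets, and games in which some choices belong to a controller, are not treated here.

\end{document}
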